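\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\vf}{\mathsf v}
\newcommand{\uu}{\mathbf u}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title[Optimal rates for polyanalytic Ginibre ensembles]{Optimal rates in the central limit theorem for polyanalytic Ginibre ensembles with any number of Landau levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polyanalytic Ginibre ensembles describe planar free fermions with $n$ particles in each of several Landau levels. Haimi and Wennman proved that their smooth linear statistics are asymptotically normal when the top level $q$ is fixed. We remove the restriction on $q$ and find the optimal speed of convergence in total variation. For $q\le n$, the distance to the normal law is $O(1/(n\sqrt q))$ when the first $q$ levels are filled, and $O(\sqrt q/n)$ when only the $q$-th level is filled. There are corresponding bounds for $q>n$, and none of these bounds can be improved. For $q\le n$ we also treat arbitrary sets of levels and compute the variance uniformly in $q$.
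\end{abstract}
\maketitle

\section{Introduction}

The eigenvalues of a square matrix with independent complex Gaussian entries form the Ginibre ensemble. The same point process gives the positions of non-interacting electrons in the lowest Landau level of a constant magnetic field. Letting the electrons occupy higher levels leads to the \emph{polyanalytic Ginibre ensembles} of Haimi and Hedenmalm \cite{HH}. In this paper we determine how far their linear statistics are from being Gaussian, for any number of particles and any number of levels.

Let $n,q\ge1$, put $m=\max(n,q)$ and $dA=dx\,dy/\pi$, and consider in $L^2(\C,e^{-m|z|^2}dA)$ the spaces
\[
\Pol_{n,q}=\operatorname{span}\{z^j\bar z^r:0\le j<n,\ 0\le r<q\},\qquad
\delta\Pol_{n,q}=\Pol_{n,q}\ominus\Pol_{n,q-1}.
\]
For a set $S\subset\{0,\dots,q-1\}$ containing $q-1$, the \emph{ensemble with levels $S$} is the determinantal process $(z_i)$ given by the projection onto $\bigoplus_{r\in S}\delta\Pol_{n,r+1}$. It has $n|S|$ points. It is of \emph{full type} if $S=\{0,\dots,q-1\}$ and of \emph{pure type} if $S=\{q-1\}$. For $q\le n$ the field strength $m=n$ is the usual one. For $q>n$ the choice $m=q$ keeps the particles in a bounded region. Given a real test function $g$, we write
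\[
X=\sum_i g(z_i)-\E\sum_i g(z_i),\qquad \sigma^2=\Var X.
\]
Let $\D$ be the unit disk and $\T$ the unit circle, and set
\[
\|g\|_{H^1}^2=\int_\D|\bar\partial g|^2dA,\qquad \|g\|_{H^{1/2}}^2=\sum_{k\in\mathbb Z}|k||\hat g(k)|^2,
\]
where $\hat g(k)$ are the Fourier coefficients of $g|_\T$.

Haimi and Wennman \cite{HW}, extending the theorem of Rider and Vir\'ag \cite{RV} for $q=1$, proved the following for $g\in C_0^\infty(\C)$ and fixed $q$. As $n\to\infty$, $X$ converges in law to a centred Gaussian, of variance $q(\|g\|_{H^1}^2+\frac12\|g\|^2_{H^{1/2}})$ for the full type and $(2q-1)\|g\|_{H^1}^2+\frac12\|g\|^2_{H^{1/2}}$ for the pure type. Their theorem gives no rate, and their method needs $q$ to stay fixed. Our main result is the following, where $Z$ is a standard normal variable and $\dtv$ is the total variation distance.

\begin{thm}\label{main}
Let $g\in C_0^\infty(\C)$ be real-valued and not constant on $\D$. There is a constant $C$, depending only on $g$, such that the following holds for all $n,q\ge1$.
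\begin{enumerate}
\item[(i)] For the full type,
\[
\dtv(X/\sigma,Z)\le \frac{C}{\max(n,q)\sqrt{\min(n,q)}}.
\]
\item[(ii)] For the pure type,
\[
\dtv(X/\sigma,Z)\le \frac{C\sqrt{\min(n,q)}}{n},
\]
where in the case $q>n$ we assume that $g$ is not constant on $\T$.
\item[(iii)] For $q\le n$ and arbitrary $S$, we have $\sigma^2\ge q/C$ and $\dtv(X/\sigma,Z)\le Cq/(n\sigma)$.
\end{enumerate}
The bounds {\rm(i)} and {\rm(ii)} are optimal. For each of them there is a $g$ for which the reverse inequality holds, with another constant and even in the Kolmogorov distance, for all $n,q$ with $\max(n,q)$ large enough.
\end{thm}

To describe the variance, we introduce the weighted perimeter of $S$,
\[
p=p(S)=\sum_{r\ge1}r\,|1_S(r)-1_S(r-1)|.
\]
It equals $q$ for the full type and $2q-1$ for the pure type.

\begin{thm}\label{var}
Let $g\in C_0^\infty(\C)$ be real-valued, $q\le n$ and $\rho=\sqrt{q/n}$. For arbitrary $S$,
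\begin{equation}\label{varS}
\sigma^2=p\,\|g\|_{H^1}^2+\tfrac12|S|\,\|g\|_{H^{1/2}}^2+O(pq/n).
\end{equation}
For the full type,
\begin{equation}\label{varfull}
\sigma^2=\frac n2\int_\D\|g(w+\rho\,\cdot)\|_{H^{1/2}}^2\,dA(w)+\frac n2\int_{\rho\D}\|g(w+\cdot)\|_{H^{1/2}}^2\,dA(w)+O(q/n).
\end{equation}
For the pure type, with $\theta$ uniform on $[0,2\pi]$,
\begin{equation}\label{varpure}
\sigma^2=n\int_\D\Var_\theta\, g(w+\rho e^{i\theta})\,dA(w)+O(1).
\end{equation}
The implied constants depend only on $g$.
\end{thm}

For fixed $q$ and $g$ as in Theorem~\ref{main}, the two theorems show that the convergence in \cite{HW} holds in total variation at the rate $1/n$. By \eqref{varS}, the limiting formulas of \cite{HW} give the leading term as long as $q=o(n)$, while \eqref{varfull} and \eqref{varpure} take over when $q$ is comparable to $n$. Formula \eqref{varS} also accounts for the stabilising effect noticed in \cite{HW}: the bulk term comes only from transitions between a filled level and an adjacent empty one, whereas every filled level contributes to the boundary term. Theorem~\ref{main} shows a second effect of this kind. Compared with $q=1$, filling $q\le n$ levels improves the rate by the factor $\sqrt q$, and filling the $q$-th level alone worsens it by the same factor.

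Central limit theorems are known for many related planar models, among them random normal matrices \cite{AHM11,AHM15}, Coulomb gases \cite{LS}, Berezin--Toeplitz ensembles \cite{DL} and determinantal processes with well localised kernels \cite{HR}. Jung and Sato \cite{JS} recently extended \cite{HW} to a deformed model. They also keep the level fixed, and leave growing levels open. When $\sigma\to\infty$, normality itself follows from the general argument of Soshnikov \cite{So02}; see \cite{DGTT} for quantitative results with diverging variance. Soshnikov's cumulant bound leads to an error of order $1/\sigma$. For $q\le n$, Theorem~\ref{main} improves on this by the factor $1/n$ for the full type and $q/n$ for the pure type. For $\beta$-ensembles on the line, rates were obtained in \cite{LLW} and the sharp total variation rate in \cite{AHMP}. We know of no earlier sharp rate in our setting, even for $q=1$.

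The proof starts from the description of the Landau levels by two commuting oscillators (cf.\ \cite{Vas}). Plane waves are tensor products in this picture, so the traces in the cumulant formula of Costin and Lebowitz \cite{CL} factorise. We compare each factor with a Toeplitz model, in the spirit of Breuer and Duits \cite{BD}, and use a combinatorial identity of Soshnikov \cite{So00}. This controls the characteristic function near the origin. Away from the origin we derive an approximate differential equation for it, as in Tikhomirov's method \cite{Tik}. The equation comes from an operator identity which plays the role of the Ward identity in \cite{AHM15}. Passing to total variation by treating several frequency ranges separately goes back, for random matrices, to Johansson \cite{Joh}. We do not treat non-Gaussian weights or rough test functions, and for $q>n$ we consider only the full and pure types.

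Section~\ref{sec:prelim} sets up the operator formalism. Section~\ref{sec:cum} introduces the cumulants and studies a single oscillator. In Section~\ref{sec:est} we estimate the cumulants and prove Theorem~\ref{var}. Section~\ref{sec:char} deals with the characteristic function, and Theorem~\ref{main} is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Positive constants $C,c$, and those implied by $O(\cdot)$, depend only on $g$ and may change from line to line. We write $\|\cdot\|$ for vector and operator norms and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Inner products are linear in the second argument. Functions are identified with multiplication operators. Note that $|S|\le q\le p\le q^2$.

\subsection{Spaces of polyanalytic polynomials}
On $L^2(\C,e^{-m|z|^2}dA)$ the operators
\[
a=m^{-1/2}\partial,\qquad b=m^{-1/2}\bar\partial,\qquad a^*=\sqrt m\,z-b,\qquad b^*=\sqrt m\,\bar z-a
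\]
satisfy $[a,a^*]=[b,b^*]=1$ and $[a,b]=[a,b^*]=0$. The complex Hermite polynomials $e_{j,r}=\sqrt{m/(j!r!)}\,(a^*)^j(b^*)^r1$ form an orthonormal basis. Each $e_{j,r}$ is a combination of the monomials $z^{j-i}\bar z^{r-i}$, $i\ge0$, so $\delta\Pol_{n,r+1}$ is spanned by the $e_{j,r}$ with $j<n$. We identify $e_{j,r}$ with $e_j\otimes e_r\in\ell^2\otimes\ell^2$.

On $\ell^2$, let $P_S$ be the projection onto the span of $\{e_r:r\in S\}$, let $P_N=P_{\{0,\dots,N-1\}}$, and put $Q_S=1-P_S$, $Q_N=1-P_N$. Our ensemble is then given by
\[
P=P_n\otimes P_S,\qquad\text{and we put}\quad Q=1-P.
\]

With $ae_j=\sqrt j\,e_{j-1}$ on $\ell^2$, let $G_\zeta=\zeta a^*-\bar\zeta a$ and $W(\zeta)=\exp G_\zeta$. These Weyl operators are unitary, and
\begin{equation}\label{weyl}
W(\zeta)W(\zeta')=e^{i\operatorname{Im}(\zeta\bar\zeta')}\,W(\zeta+\zeta').
\end{equation}
Since $\sqrt m\,z=a^*+b$, the plane wave $E_\xi(z)=\exp(\xi z-\bar\xi\bar z)$ factorises:
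\[
E_\xi=U_\xi\otimes V_\xi,\qquad U_\xi=W(\xi/\sqrt m),\qquad V_\xi=W(-\bar\xi/\sqrt m).
\]
By Fourier inversion, $g=\int E_\xi\,d\mu(\xi)$ for a complex measure $\mu$ with finite moments of all orders.

\subsection{Linear statistics}
Let $\Psi$ be the normalised Slater determinant of the $e_{j,r}$ with $j<n$, $r\in S$. The points $z_i$ have joint density $|\Psi|^2e^{-m\sum|z_i|^2}$. For bounded $f$ we have $\E\prod_if(z_i)=\det(PfP)$, the determinant being taken on the range of $P$. If $K$ is the kernel of $P$, then
\begin{equation}\label{hs}
\|QfP\|_2^2=\frac12\iint|f(z)-f(w)|^2|K(z,w)|^2e^{-m|z|^2-m|w|^2}dA(z)\,dA(w),
\end{equation}
and $\sigma=\|QgP\|_2$.

The map $z\mapsto\bar z$ takes $\Pol_{n,q}$ to $\Pol_{q,n}$, so it suffices to treat the full type for $q\le n$. From now on, \emph{either $q\le n$, or $q>n$ and the ensemble is of pure type}.

\section{Cumulants}\label{sec:cum}

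For an ordered partition $\pi=(I_1,\dots,I_l)$ of $\{1,\dots,k\}$ into non-empty blocks, put $\omega_\pi=(-1)^{l-1}/l$. There are at most $2^kk!$ such partitions. Expanding $\log\det(Pe^{sg}P)$ gives the cumulants of $X$:
\begin{equation}\label{cum}
C_k=\sum_\pi\omega_\pi\tr\big(Pg^{|I_1|}P\cdots Pg^{|I_l|}P\big),\qquad k\ge2.
\end{equation}
Taking $g=1$ shows that $\sum_\pi\omega_\pi=0$ for $k\ge2$. For any projection $P$ and bounded operators $A_i$,
\begin{equation}\label{tele}
PA_1\cdots A_lP-(PA_1)\cdots(PA_l)P=\sum_{i=1}^{l-1}(PA_1)\cdots(PA_i)(1-P)A_{i+1}\cdots A_lP.
\end{equation}
By \eqref{hs}, $\|Qg^jP\|_2\le j\|g\|_\infty^{j-1}\sigma$. Together with \eqref{cum} and \eqref{tele} this gives the standard bound (cf.\ \cite{So02})
\begin{equation}\label{trivial}
|C_k|\le k!\,C^k\sigma^2,\qquad k\ge2.
\end{equation}

To do better we study one oscillator. For $\boldsymbol\zeta=(\zeta_1,\dots,\zeta_l)$ put $W_i=W(\zeta_i)$, $h=\sum|\zeta_i|$, and
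\begin{align*}
R_S(\boldsymbol\zeta)&=\tr\big((P_SW_1)\cdots(P_SW_{l-1})Q_SW_lP_S\big)\qquad(l\ge2),\\
\delta_S(\boldsymbol\zeta)&=\tr(P_SW_1\cdots W_l)-\tr\big((P_SW_1)\cdots(P_SW_l)\big).
\end{align*}
By \eqref{tele} and \eqref{weyl}, there are real $\vartheta_i$ with $|\vartheta_i|\le h^2$ such that
\begin{equation}\label{deltaR}
\delta_S(\boldsymbol\zeta)=\sum_{i=1}^{l-1}e^{\mathrm i\vartheta_i}R_S(\zeta_1,\dots,\zeta_i,\zeta_{i+1}+\dots+\zeta_l).
\end{equation}
We also have
\begin{gather}
R_S(\boldsymbol\zeta)=-\tr\big((P_SW_1)\cdots(P_SW_{l-2})P_S\,[P_S,W_{l-1}]\,Q_S\,[P_S,W_l]\big),\label{Rcomm}\\
[P_S,W(\zeta)]=\int_0^1W(s\zeta)\,[P_S,G_\zeta]\,W((1-s)\zeta)\,ds.\label{duh}
\end{gather}
Since $\|[P_S,G_\zeta]\|_2^2=2p|\zeta|^2$, it follows that
\begin{equation}\label{commHS}
\|[P_S,W(\zeta)]\|_2\le\sqrt{2p}\,|\zeta|,\qquad|R_S|\le2ph^2,\qquad|\delta_S|\le2lph^2.
\end{equation}
Finally, define the real-bilinear form
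\[
B_S(\zeta,\zeta')=\tr(P_SG_\zeta Q_SG_{\zeta'}P_S)=-p_+\bar\zeta\zeta'-p_-\zeta\bar\zeta'.
\]
Here $p_+$ is the sum of $r+1$ over $r\in S$ with $r+1\notin S$, and $p_-$ is the sum of $r$ over $r\in S$ with $r-1\notin S$. Thus $p_++p_-=p$.

\begin{lemma}\label{taylor}
We have
\[
R_S(\boldsymbol\zeta)=B_S(\zeta_{l-1},\zeta_l)+O(pqh^4),\qquad
\delta_S(\boldsymbol\zeta)=\sum_{i<j}B_S(\zeta_i,\zeta_j)+O(lpqh^4).
\]
\end{lemma}

\begin{proof}
Consider $s^{-2}R_S(s\boldsymbol\zeta)$ for real $s$, written by means of \eqref{Rcomm} and \eqref{duh}. Its value at $0$ is $B_S(\zeta_{l-1},\zeta_l)$. It is even in $s$, as one sees by conjugating with $(-1)^{a^*a}$. Each derivative in $s$ produces a factor $G_{\zeta_i}$, which commutes with $W(s\zeta_i)$ and can therefore be placed next to $P_S$ or $[P_S,G_{\zeta_i}]$. These operators act within the span of $e_0,\dots,e_q$, where $\|G_\zeta^j\|\le(C\sqrt q|\zeta|)^j$ for $j\le2$. So the second derivative is $O(ph^2\cdot qh^2)$, and Taylor's formula gives the first claim. The second follows from \eqref{deltaR} and \eqref{commHS}.
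\end{proof}

For $S=\{0,\dots,N-1\}$ we have $p=q=N$. We then write $R_N,\delta_N$, and we can gain a factor $N$ in the error. Embed $\ell^2$ in $\ell^2(\mathbb Z)$, put $ae_j=0$ for $j<0$, and let $P_N$ project onto all $e_j$ with $j<N$. This changes neither $[P_N,W(\zeta)]$ nor $R_N$. Define $\tilde G_\zeta$, $\tilde W(\zeta)$ and $\tilde R_N$ by replacing $a$ with the shift $\tilde ae_j=\sqrt N\,e_{j-1}$, and let $\tilde\delta_N$ be the trace of \eqref{tele} with $P=P_N$, $A_i=\tilde W(\zeta_i)$. If $e_j$ is identified with $e^{ij\theta}$, then $\tilde W(\zeta)$ is multiplication by $E_\zeta(\sqrt Ne^{i\theta})$. In particular \eqref{deltaR} holds for $\tilde\delta_N,\tilde R_N$ with $\vartheta_i=0$.

\begin{lemma}\label{toep}
We have $|\delta_N-\tilde\delta_N|\le ClNh^4$, and
\begin{gather}
\|[P_N,W(\zeta)-\tilde W(\zeta)]\|_2\le C(|\zeta|^2+\sqrt N|\zeta|^3),\label{toepHS}\\
|\langle e_{N-1},(W(\zeta)-\tilde W(\zeta))e_{N-1}\rangle|\le C|\zeta|^2.\label{toepdiag}
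\end{gather}
\end{lemma}

\begin{proof}
Let $\Omega$ be any product of factors $P_N$, $Q_N$ and $W(\zeta_j)$ with $\sum|\zeta_j|\le h$. Let $\tilde\Omega$ be the same product with $\tilde W$ in place of $W$, and let $e,e'\in\{e_{N-1},e_N\}$. We claim that
\begin{equation}\label{word}
\|(\Omega-\tilde\Omega)e'\|\le C(h/\sqrt N+h^2),\qquad|\langle e,(\Omega-\tilde\Omega)e'\rangle|\le Ch^2.
\end{equation}
Put $\Lambda e_j=(j-N)e_j$ and $Y_j=G_{\zeta_j}-\tilde G_{\zeta_j}$. Since $|\sqrt{j_+}-\sqrt N|\le|j-N|/\sqrt N$, we have
\[
\|Y_j\psi\|\le2|\zeta_j|N^{-1/2}(\|\psi\|+\|\Lambda\psi\|),\qquad\text{and moreover}\quad\langle e,Y_je'\rangle=0.
\]
By Duhamel's formula, $\Omega-\tilde\Omega$ is a sum over $j$ of averages of operators $\Omega_1Y_j\tilde\Omega_2$, where $\Omega_1,\Omega_2$ are products of the same kind as $\Omega$. The projections either fix or annihilate $e$ and $e'$, and $\|G_\zeta e\|$, $\|\tilde G_\zeta\|$ and $\|[\Lambda,\tilde W(\zeta)]\|$ are all $O(\sqrt N|\zeta|)$. Removing the unitary factors one at a time, we get
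\[
\Omega_1^*e=\iota e+\psi,\qquad\tilde\Omega_2e'=\iota'e'+\psi',\qquad\|\psi\|+\|\psi'\|+\|\Lambda\psi'\|\le C\sqrt N\,h,
\]
with $\iota,\iota'\in\{0,1\}$. Hence $\|Y_j\tilde\Omega_2e'\|\le C|\zeta_j|(N^{-1/2}+h)$, and
\[
\langle e,\Omega_1Y_j\tilde\Omega_2e'\rangle=\iota'\langle\psi,Y_je'\rangle+\langle\Omega_1^*e,Y_j\psi'\rangle=O(|\zeta_j|h).
\]
Summing over $j$ proves \eqref{word}, which contains \eqref{toepdiag}. Next,
\[
[P_N,G_\zeta]=[P_N,\tilde G_\zeta]=-\sqrt N\big(\zeta\,|e_N\rangle\langle e_{N-1}|+\bar\zeta\,|e_{N-1}\rangle\langle e_N|\big).
\]
With \eqref{duh}, the first bound in \eqref{word} gives \eqref{toepHS}. By \eqref{Rcomm} and \eqref{duh}, $R_N$ is an average of sums of four terms, each being a constant $O(Nh^2)$ times a product of two matrix elements $\langle e,\Omega e'\rangle$. The same expression with $\tilde\Omega$ gives $\tilde R_N$. So $|R_N-\tilde R_N|\le CNh^4$, and \eqref{deltaR} and \eqref{commHS} finish the proof.
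\end{proof}

Let $\mathcal M_s(\xi)=J_0(2|\xi|\sqrt s)$ be the mean of $E_\xi$ over the circle $|z|^2=s$. It is Lipschitz in $s$ with constant $|\xi|^2$. By \eqref{toepdiag},
\begin{equation}\label{means}
\begin{gathered}
\langle e_{N-1},U_\xi e_{N-1}\rangle=\mathcal M_{N/m}(\xi)+O(|\xi|^2/m),\\
\tr(P_NU_\xi)=m\int_{|w|^2<N/m}E_\xi(w)\,dA(w)+O(|\xi|^2N/m),
\end{gathered}
\end{equation}
and the same formulas hold for $V_\xi$.

\begin{lemma}\label{cancel}
Let $k\ge3$, $\xi_1,\dots,\xi_k\in\C$ and $h=\sum|\xi_j|$. For $\pi=(I_1,\dots,I_l)$ put $\xi_\pi=(\sum_{j\in I_i}\xi_j)_{i=1}^l$. Then
\[
\Big|\sum_\pi\omega_\pi\delta_S(\xi_\pi)\Big|\le k!\,C^kpqh^4,\qquad\Big|\sum_\pi\omega_\pi\delta_N(\xi_\pi)\Big|\le k!\,C^kNh^4.
\]
\end{lemma}

\begin{proof}
For the first bound, apply Lemma~\ref{taylor}. The coefficient of $B_S(\xi_i,\xi_j)$ in the sum is the total weight of the partitions in which the block of $i$ precedes that of $j$. By reversal, this is half the weight of those separating $i$ from $j$. It vanishes, because all partitions have total weight zero, and so do those joining $i$ and $j$, which are the partitions of a set with $k-1\ge2$ elements.

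For the second bound, by Lemma~\ref{toep} it suffices to show that $\sum_\pi\omega_\pi\tilde\delta_N(\xi_\pi)=0$. This sum is multilinear in the smooth functions $\tilde W(\xi_j)$ of $\theta$, so we may replace them by monomials $e^{in_j\theta}$. The trace of \eqref{tele} is then zero unless $\sum n_j=0$, in which case it equals $\max(0,n_{I_l},n_{I_l}+n_{I_{l-1}},\dots)$, where $n_I=\sum_{j\in I}n_j$. The main combinatorial lemma of \cite{So00} states that
\[
\sum_\pi\omega_\pi\max(0,n_{I_1},n_{I_1}+n_{I_2},\dots,n_{I_1}+\dots+n_{I_{l-1}})=0
\]
whenever $k\ge3$ and $\sum n_j=0$. Reversing the order of the blocks concludes the proof.
\end{proof}

\section{Estimation of the cumulants}\label{sec:est}

\begin{prop}\label{cumbound}
Let $q\le n$ and $k\ge3$. Then $|C_k|\le k!\,C^kpq/n$. For the full type, $|C_k|\le k!\,C^kq/n$.
\end{prop}

\begin{proof}
Insert $g=\int E_\xi\,d\mu$ in each of the $k$ factors in \eqref{cum}, for any $k\ge2$. Put $h=\sum|\xi_j|$ and $\xi=\sum\xi_j$, and abbreviate
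\[
\tau_n=\tr(P_nU_\xi),\quad\tau_S=\tr(P_SV_\xi),\quad\delta_n=\delta_n(\xi_\pi/\sqrt n),\quad\delta_S=\delta_S(-\bar\xi_\pi/\sqrt n).
\]
The phases that \eqref{weyl} produces in the two tensor factors are opposite. So the trace corresponding to $\pi$ is
\[
(e^{i\vartheta}\tau_n-\delta_n)(e^{-i\vartheta}\tau_S-\delta_S),\qquad|\vartheta|\le h^2/n.
\]
We have $|\tau_n|\le n$ and $|\tau_S|\le|S|\le p$. By \eqref{commHS}, $|\delta_n|\le2kh^2$ and $|\delta_S|\le2kph^2/n$. The trace is therefore $\tau_n\tau_S-\tau_n\delta_S-\tau_S\delta_n+O(k^2ph^4/n)$. Now $\tau_n,\tau_S$ do not depend on $\pi$, $\sum\omega_\pi=0$, and $\int h^4\,d|\mu|^{\otimes k}\le C^k$. Hence
\begin{equation}\label{master}
C_k=-\int\Big(\tau_n\sum_\pi\omega_\pi\delta_S+\tau_S\sum_\pi\omega_\pi\delta_n\Big)\,d\mu^{\otimes k}+O(k!\,C^kp/n).
\end{equation}
Let $k\ge3$. By Lemma~\ref{cancel}, the second term of the integrand is $O(k!C^k|S|h^4/n)$. The first is $O(k!C^kpqh^4/n)$ in general, and $O(k!C^kqh^4/n)$ for the full type.
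\end{proof}

The next lemma concerns the top level alone and holds for all $n,q$. Put
\[
\Pi'=1\otimes P_{\{q-1\}},\qquad P'=P_n\otimes P_{\{q-1\}},\qquad\rho=\sqrt{q/m},\qquad\rho'=\sqrt{n/m}.
\]

\begin{lemma}\label{top}
Let $w$ and $\theta$ be independent and uniform on $\rho'\D$ and $[0,2\pi]$. For $f\in C_0^\infty(\C)$,
\begin{align}
n^{-1}\tr(P'f)&=\E f(w+\rho e^{i\theta})+O_f(1/m),\label{top1}\\
n^{-1}\|(1-\Pi')gP'\|_2^2&=\E_w\Var_\theta\,g(w+\rho e^{i\theta})+O(1/m),\label{top2}\\
n^{-1}\|(1-\Pi')gP'\|_2^2&=\frac{2q-1}m\,\E|\bar\partial g(w)|^2+O(q^2/m^2).\label{top3}
\end{align}
\end{lemma}

\begin{proof}
Formula \eqref{top1} follows from \eqref{means}, since $E_\xi(w)E_\xi(w')=E_\xi(w+w')$. The left side of \eqref{top2} is
\[
\iint n^{-1}\tr(P_nU_{\xi_1}U_{\xi_2})\;\delta_{\{q-1\}}(-\bar\xi_1/\sqrt m,-\bar\xi_2/\sqrt m)\,d\mu(\xi_1)\,d\mu(\xi_2).
\]
Let $h=|\xi_1|+|\xi_2|$. By \eqref{weyl} and \eqref{means}, the first factor is $\E E_{\xi_1+\xi_2}(w)+O(h^2/m)$ and the second is $\mathcal M_{\rho^2}(\xi_1+\xi_2)-\mathcal M_{\rho^2}(\xi_1)\mathcal M_{\rho^2}(\xi_2)+O(h^2/m)$. This gives \eqref{top2}. By Lemma~\ref{taylor}, the second factor also equals $-(p_+\xi_1\bar\xi_2+p_-\bar\xi_1\xi_2)/m+O(q^2h^4/m^2)$, with $p_++p_-=2q-1$. Since $\partial E_\xi=\xi E_\xi$ and $\bar\partial E_\xi=-\bar\xi E_\xi$,
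\begin{equation}\label{grad}
-\iint\xi_1\bar\xi_2\,E_{\xi_1+\xi_2}\,d\mu(\xi_1)\,d\mu(\xi_2)=|\bar\partial g|^2,
\end{equation}
and \eqref{top3} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{var}]
For $k=2$, only the two partitions $(\{1\},\{2\})$ and $(\{2\},\{1\})$ contribute to \eqref{master}. They have weight $-\frac12$ and give the same integral, so
\[
\sigma^2=\iint(\tau_n\delta_S+\tau_S\delta_n)\,d\mu\,d\mu+O(p/n).
\]
By \eqref{means} and Lemma~\ref{toep}, $\tau_n=n\int_\D E_\xi\,dA+O(h^2)$ and $\delta_n=\tilde\delta_n+O(h^4/n)$. For a real function $f$ of $\theta$ we have $\tr(P_NfQ_NfP_N)=\frac12\|f\|^2_{H^{1/2}}$ on $\ell^2(\mathbb Z)$. Hence
\begin{equation}\label{half}
\iint E_{\xi_1+\xi_2}(w)\,\tilde\delta_n\,d\mu\,d\mu=\tfrac12\|g(w+\cdot)\|_{H^{1/2}}^2.
\end{equation}
For general $S$, \eqref{means} gives $\tau_S=|S|(1+O(qh^2/n))$. Lemma~\ref{taylor}, \eqref{grad} and \eqref{half} with $w=0$ then yield \eqref{varS}.

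For the full type, $\tau_S=n\int_{\rho\D}E_\xi\,dA+O(h^2q/n)$ and $\delta_S=\tilde\delta_q+O(qh^4/n^2)$. Formula \eqref{half} holds for $\tilde\delta_q$ with $g(w+\rho\,\cdot)$ on the right. This gives \eqref{varfull}.

For the pure type, $\sigma^2=\|(1-\Pi')gP'\|_2^2+\|(\Pi'-P')gP'\|_2^2$. The last term is $O(1)$ by \eqref{commHS}, so \eqref{varpure} follows from \eqref{top2}.
\end{proof}

\section{Estimation of the characteristic function}\label{sec:char}

From now on $g$ is as in Theorem~\ref{main}. We may assume that $m$ is large, since bounded $m$ leaves finitely many ensembles, each with $\sigma>0$. Put
\[
\phi(t)=\E e^{itX},\qquad u=e^{itg},\qquad v(t)=\|QuP\|_2^2.
\]
By \eqref{hs}, $v(t)=v(-t)\le\sigma^2t^2$. If $q\le n$, choose $\vf\in\{\partial_x,\partial_y\}$ such that $\vf g\not\equiv0$ on $\D$. If $q>n$, let $\vf$ be the angular derivative $\partial_\theta$, so that $\vf g\not\equiv0$ on $\T$.

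\begin{lemma}\label{nondeg}
We have $\tr(P'(\vf g)^2)\ge cn$ and $\|(1-\Pi')gP'\|_2^2\ge cnq/m$.
\end{lemma}

\begin{proof}
The pair $(\rho,\rho')$ lies in the compact set $[0,1]\times\{1\}$ if $q\le n$, and in $\{1\}\times[0,1]$ if $q>n$. The union of the circles $w+\rho\T$, $|w|\le\rho'$, contains $\overline\D$ in the first case and $\T$ in the second. So the main term of \eqref{top1} with $f=(\vf g)^2$ is positive and continuous in $(\rho,\rho')$. This proves the first bound.

The second follows from \eqref{top3} if $q\le c_0m$ with $c_0$ small. For $q\ge c_0m$ we use \eqref{top2} and compactness again. If the main term vanished, $g$ would be constant on each circle $w+\rho\T$. Nearby circles intersect, so $g$ would be constant on their union, contrary to the hypothesis.
\end{proof}

\begin{prop}\label{lower}
For all real $t$ we have $v(t)\ge cn\min(1,qt^2/m)$. In particular $\sigma^2\ge c\min(n,q)$.
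\end{prop}

\begin{proof}
We use a sum rule argument. Let $H=b^*b-(q-1)$, so that $HP'=0$. Let $J$ be a random integer with $\mathbb P(J=j)=n^{-1}\|1_{\{H=j\}}uP'\|_2^2$. Since $1_{\{H>0\}}\le Q$ and $P'\le P$, we have $v(t)\ge n\,\mathbb P(J>0)$.

For smooth $f$ we have $[b,f]=m^{-1/2}\bar\partial f$ and $[b^*,f]=-m^{-1/2}\partial f$. Therefore
\begin{gather*}
[H,f]=m^{-1/2}\big(b^*\,(\bar\partial f)-(\partial f)\,b\big),\\
u^*Hu=H+D,\qquad D=it[H,g]+t^2m^{-1}|\bar\partial g|^2.
\end{gather*}
A product of a bounded number of derivatives of $g$ and $j\le4$ factors $b,b^*$ has norm $O(q^{j/2})$ on the range of $P'$, as one sees by commuting $b$ and $b^*$ to the right. Put $\lambda=|t|\sqrt{q/m}+t^2/m$. Since $[H,b]=-b$, $[H,b^*]=b^*$ and $q\le m$, we get $\|D^2P'\|\le C\lambda^2$ and $\|[H,D]P'\|\le C\lambda$. Hence
\[
\E J^4=n^{-1}\|([H,D]+D^2)P'\|_2^2\le C(\lambda^2+\lambda^4).
\]
Next, $\tr(P'[H,g])=0$ and $|\vf g|\le C|\bar\partial g|$. So Lemma~\ref{nondeg} gives
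\[
\E J=n^{-1}\tr(P'D)\ge ct^2/m.
\]
Also $\|[H,g]P'\|_2=\|HgP'\|_2\ge\|(1-\Pi')gP'\|_2$, so by the same lemma
\[
(\E J^2)^{1/2}=n^{-1/2}\|DP'\|_2\ge c|t|\sqrt{q/m}-Ct^2/m.
\]
Combining this with $(\E J^2)^{1/2}\ge\E J\ge ct^2/m$ gives $\E J^2\ge c\lambda^2$. As $\E J\ge0$, we have $\E J_+\ge\frac12\E|J|$. By the Cauchy--Schwarz and H\"older inequalities, for $t\ne0$,
\[
\mathbb P(J>0)\ge\frac{(\E|J|)^2}{4\,\E J^2}\ge\frac{(\E J^2)^2}{4\,\E J^4}\ge c\min(1,\lambda^2).
\]
This proves the first claim. The second follows from $v(t)\le\sigma^2t^2$.
\end{proof}

For a bounded one-particle operator $Y$, let $\widehat Y$ be the sum of the copies of $Y$ acting in each variable $z_i$. Let $\uu$ be multiplication by $e^{itX}$, so that $\phi(t)=\langle\Psi,\uu\Psi\rangle$. Define
\[
\alpha(Y)=\langle\Psi,\widehat Y\uu\Psi\rangle-\tr(PY)\phi(t),\qquad
\beta(Y)=\langle\Psi,\uu\widehat Y\Psi\rangle-\tr(PY)\phi(t).
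\]
Then $\phi'(t)=i\alpha(g)$. The relation $\widehat Y\uu=\uu\,\widehat{u^*Yu}$ gives our Ward identity
\begin{equation}\label{ward}
\alpha(Y)=\beta(u^*Yu)+\tr\big(P(u^*Yu-Y)\big)\phi(t).
\end{equation}

\begin{lemma}\label{decay}
We have $|\phi(t)|\le e^{-v(t)/2}$, and
\[
|\alpha(Y)|\le2e^{-v(t)/4}\|PYQ\|_2,\qquad|\beta(Y)|\le2e^{-v(t)/4}\|QYP\|_2.
\]
\end{lemma}

\begin{proof}
The operator $\widehat Q$ counts the particles outside the range of $P$. For $0\le s\le1$,
\[
\langle\uu\Psi,s^{\widehat Q}\uu\Psi\rangle=\det\big(Pu^*(P+sQ)uP\big)=\det\big(1-(1-s)Pu^*QuP\big)\le e^{-(1-s)v(t)}.
\]
Taking $s=0$ gives $|\phi|^2\le e^{-v}$. Taking $s=\frac12$ shows that the component of $\uu\Psi$ in the eigenspace $\{\widehat Q=1\}$ has norm at most $2e^{-v/4}$. The same holds for $\uu^*\Psi$. Finally, $\widehat Y\Psi-\tr(PY)\Psi$ lies in this eigenspace and has norm $\|QYP\|_2$. Indeed, it is the sum of the orthonormal Slater determinants obtained from $\Psi$ by replacing one filled state with an empty one, weighted by the matrix elements of $QYP$. Applying this to $Y^*$ and $Y$ gives the bounds for $\alpha$ and $\beta$.
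\end{proof}

The following estimate loses powers of $q$ and $t$. For $t$ bounded away from zero, the factor $e^{-v(t)/4}$ will make up for them.

\begin{prop}\label{ode}
Let $q\le n$. For all real $t$,
\[
|\phi'(t)+\sigma^2t\,\phi(t)|\le Cn^{-1}(q+|t|)^Ce^{-v(t)/4}.
\]
\end{prop}

\begin{proof}
Call a quantity \emph{small} if it is $O(n^{-1}(q+|t|)^C)$. Write $A\approx B$ if $e^{v(t)/4}(A-B)$ is small. Put $\Pi=1\otimes P_S$, $\Pi^\perp=1-\Pi$ and $Q'=Q_n\otimes P_S$, so that $Q=\Pi^\perp+Q'$.

\emph{Step 1: a class of operators.} For $Y=\int U_\zeta\otimes V_{\zeta'}\,d\mu_Y(\zeta,\zeta')$, put $|Y|_j=\int(1+|\zeta|+|\zeta'|)^jd|\mu_Y|$. Then $\|Y\|\le|Y|_0$. By \eqref{weyl} and \eqref{commHS},
\begin{equation}\label{calc}
\begin{gathered}
|YY'|_j\le|Y|_j|Y'|_j,\qquad|[Y,Y']|_j\le Cn^{-1}|Y|_{j+1}|Y'|_{j+1},\\
\|[\Pi,Y]\|\le C\sqrt{p/n}\,|Y|_1,\qquad\|QYP\|_2+\|PYQ\|_2\le C\sqrt p\,|Y|_1.
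\end{gathered}
\end{equation}
For the last bound, note that $\Pi^\perp(U_\zeta\otimes V_{\zeta'})P$ and $Q'(U_\zeta\otimes V_{\zeta'})P$ have Hilbert--Schmidt norms at most $\sqrt{2p}\,|\zeta'|$ and $\sqrt{2|S|}\,|\zeta|$. We have $|g|_j\le C_j$. Since $u-1\in C_0^\infty$, we can write $u=\int E_\xi\,d\mu_u(\xi)$ with $|u|_j\le C_j(1+|t|)^{j+2}$, and likewise for $u^*=\bar u$.

\emph{Step 2: a Wiener--Hopf splitting at the edge.} Fix $\chi\in C_0^\infty(0,\infty)$ with $\chi(1)=1$, and let
\[
f_\xi(re^{i\theta})=\chi(r)\sum_{k<0}\hat E_\xi(k)e^{ik\theta},
\]
where $\hat E_\xi(k)$ are the Fourier coefficients of $E_\xi|_\T$. Each $C^j$ norm of $f_\xi$ grows polynomially in $\xi$. So $f_\xi=\int E_\zeta\,d\mu_\xi(\zeta)$, where the moments of $|\mu_\xi|$ grow polynomially in $\xi$. Put
\[
L_\xi=\int U_\zeta\,d\mu_\xi(\zeta),\qquad L=\int L_\xi\otimes V_\xi\,d\mu(\xi).
\]
Then $L$ does not depend on $t$, and $|L|_j\le C_j$. In the Toeplitz model with $N=n$, $U_\xi$ and $L_\xi$ become multiplication by $E_\xi(e^{i\theta})$ and $f_\xi(e^{i\theta})$. In that model $Q_nL_\xi P_n$ and $P_n(U_\xi-L_\xi)Q_n$ vanish. By \eqref{toepHS}, we conclude that
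\begin{equation}\label{edge}
\|Q'LP\|_2+\|P(g-L)Q'\|_2\le C\sqrt q/n.
\end{equation}

\emph{Step 3: the Ward identity.} Let $Y_1=P(g-L)\Pi^\perp$ and $Y_2=\Pi^\perp LP$. By \eqref{edge} and Lemma~\ref{decay},
\[
\alpha(g)\approx\alpha(L)+\alpha(Y_1),\qquad\beta(L)\approx\beta(Y_2).
\]
By \eqref{calc}, the following three quantities are small:
\begin{gather*}
\|Q(u^*Lu-L)P\|_2=\|Qu^*[L,u]P\|_2,\\
\|Qu^*Y_1uP\|_2\le\|Qu^*P\|_2\,\|\Pi(g-L)\Pi^\perp\|\,\|\Pi^\perp u\Pi\|,\\
\|PuY_2u^*Q\|_2\le\|\Pi u\Pi^\perp\|\,\|\Pi^\perp L\Pi\|\,\|Pu^*Q\|_2.
\end{gather*}
Apply \eqref{ward} to $L$, $Y_1$ and $uY_2u^*$, and use Lemma~\ref{decay} and $\tr(PY_1)=\tr(PY_2)=0$. We get
\begin{equation}\label{three}
\alpha(g)\approx\Big(\tr\big(P(u^*Lu-L)\big)+\tr(Pu^*Y_1u)+\tr(PuY_2u^*)\Big)\phi(t).
\end{equation}

\emph{Step 4: the three traces are linear in $t$ up to small errors.} The first is $it\tr(P[L,g])$ plus a remainder of size at most $t^2nq\,\|[[L,g],g]\|=O(t^2q/n)$. The other two are $T_{g-L}(t)$ and $\overline{T_{L^*}(-t)}$, where
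\[
T_Y(t)=\tr(Pu^*PY\Pi^\perp uP).
\]
Now $T_Y(t)$ is the integral of
\[
\tr(P_nU_\eta P_nU_\zeta U_\xi)\,\tr(P_SV_\eta P_SV_{\zeta'}Q_SV_\xi P_S)
\]
with respect to $d\mu_{\bar u}(\eta)\,d\mu_Y(\zeta,\zeta')\,d\mu_u(\xi)$. Let $h=|\eta|+|\zeta|+|\zeta'|+|\xi|$. By \eqref{weyl} and \eqref{commHS}, the first factor is $\tr(P_nU_{\eta+\xi+\zeta})+O(h^2)$. By Lemma~\ref{taylor}, the second is $n^{-1}B_S(\bar\zeta',\bar\xi)+O(pqh^4/n^2)$. So the product is
\[
n^{-1}\tr(P_nU_{\eta+\xi+\zeta})\,B_S(\bar\zeta',\bar\xi)+O(pqh^4/n),
\]
and the error integrates to something small. The main term is a function of $(\eta+\xi,\zeta,\zeta')$ times $\xi$, plus another such function times $\bar\xi$. The convolution of $\mu_{\bar u}$ with $\xi\,d\mu_u(\xi)$ equals $it\,\xi\,d\mu(\xi)$, because both measures represent the function $\bar u\,\partial u=it\,\partial g$. The same holds with $\bar\xi$ in place of $\xi$. So the main term integrates to a constant multiple of $t$.

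\emph{Step 5: the constant.} By \eqref{three}, Step~4 and $|\phi|\le e^{-v/2}$, there is $\sigma_*\in\C$, independent of $t$, with $\phi'(t)\approx-\sigma_*t\phi(t)$. Take $t_1=c/q$ with $c$ small. By \eqref{varS} we have $\sigma^2\le Cq^2$, and so Proposition~\ref{cumbound} gives
\[
|\phi(t_1)|\ge\tfrac12,\qquad\phi'(t_1)/\phi(t_1)=-\sigma^2t_1+O(t_1^2pq/n).
\]
Hence $|\sigma_*-\sigma^2|\le Cq^C/n$, and the proposition follows.
\end{proof}

The law of $X$ has an atom, since $g$ has compact support. The next lemma allows us to smooth it at a polynomially small scale. Here $Z$ is independent of $X$.

\begin{lemma}\label{smooth}
For $0<\kappa\le1$ we have $\dtv(X/\sigma,X/\sigma+\kappa Z)\le C(n^{-2}+n^C\kappa)$.
\end{lemma}

\begin{proof}
Let $\Psi_0=\Psi e^{-m\sum|z_i|^2/2}$ and $\Phi=|\Psi_0|^2$, and let $\vf_i$ denote $\vf$ acting in $z_i$. We claim that $\|\vf_i\Phi\|_{L^1}\le Cn$. If $q\le n$, then on conjugating by the Gaussian factor, $\partial$ and $\bar\partial$ become $\frac12\sqrt n(a-b^*)$ and $\frac12\sqrt n(b-a^*)$. So $\|\vf_i\Psi_0\|_{L^2}\le Cn$, which gives the claim. If $q>n$, then $(\partial_\theta+\mathrm i(q-1))e_{j,q-1}=\mathrm ij\,e_{j,q-1}$ with $j<n$. The claim then follows from $\vf_i\Phi=2\operatorname{Re}\big(\overline{\Psi_0}(\vf_i+\mathrm i(q-1))\Psi_0\big)$.

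Put $\Gamma=\sum_i(\vf g)(z_i)^2$ and $\varpi_i=(\vf g)(z_i)/(\Gamma+n^{-2})$. Then $|\varpi_i|\le Cn^2$ and $|\vf_i\varpi_i|\le Cn^4$, and there are at most $n^2$ particles. The field $\vf$ is divergence free. So for $F\in C_0^\infty(\mathbb R)$, integration by parts gives
\[
\Big|\E\Big[F'(X)\frac{\Gamma}{\Gamma+n^{-2}}\Big]\Big|=\Big|\sum_i\E\big[\varpi_i\,\vf_i(F(X))\big]\Big|\le\|F\|_\infty\sum_i\|\vf_i(\varpi_i\Phi)\|_{L^1}\le Cn^6\|F\|_\infty.
\]
Thus the part of the law of $X$ weighted by $\Gamma/(\Gamma+n^{-2})$ has a density of variation at most $Cn^6$. A translation by $y$ changes this density by at most $Cn^6|y|$ in $L^1$. The remaining part has mass at most $n^{-2}+\mathbb P(\Gamma\le1)$, and by Lemma~\ref{nondeg},
\[
\mathbb P(\Gamma\le1)\le e\det\big(Pe^{-(\vf g)^2}P\big)\le e\exp\big(-\tr P(1-e^{-(\vf g)^2})\big)\le e^{1-cn}.
\]
Take $y=\sigma\kappa Z$ and use $\sigma\le Cn$.
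\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Put $\gamma=q/n$ in case (i), where $q\le n$, and $\gamma=\sigma^2\min(1,q/n)$ in cases (ii) and (iii). Let $\epsilon=\gamma/\sigma^3$. By Proposition~\ref{lower}, $\sigma^2\ge c\min(n,q)$. Also $\sigma^2\le Cp$ for $q\le n$ by \eqref{varS}, and $\sigma^2\le n\|g\|_\infty^2$ for the pure type. So in each case $\epsilon$ is comparable to the bound stated in Theorem~\ref{main}. Moreover $\gamma\le C\sigma^2$ and $\epsilon\ge cn^{-3/2}$, and $\epsilon\ge c/(n\sqrt q)$ when $q\le n$. We have
\begin{equation}\label{final}
|C_k|\le k!\,C^k\gamma,\qquad k\ge3.
\end{equation}
In case (i) this is Proposition~\ref{cumbound}. In the other cases it follows from the same proposition if $q\le c_0n$ with $c_0$ small, since then $\sigma^2\ge cp$ by \eqref{varS}. It follows from \eqref{trivial} if $q\ge c_0n$.

\begin{proof}[Proof of Theorem~\ref{main}: upper bounds]
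We show that $\dtv(X/\sigma,Z)\le C\epsilon$. Let $f(t)=\phi(t)-e^{-\sigma^2t^2/2}$ and $f_1(s)=f(s/\sigma)$.

By \eqref{final} there is $t_0>0$, depending only on $g$, such that for $|t|\le t_0$,
\[
|\log\phi(t)+\sigma^2t^2/2|\le C\gamma|t|^3\le\sigma^2t^2/4,\qquad|(\log\phi)'(t)+\sigma^2t|\le C\gamma t^2.
\]
Hence
\begin{equation}\label{low}
|f_1(s)|+|f_1'(s)|\le C\epsilon(1+|s|)^4e^{-s^2/4},\qquad|s|\le t_0\sigma.
\end{equation}

Now let $|t|\ge t_0$. If $q\le n$, put $R(t)=\phi'(t)+\sigma^2t\phi(t)$, so that
\[
f'=-\sigma^2tf+R,\qquad f(t)=\int_0^te^{-\sigma^2(t^2-y^2)/2}R(y)\,dy.
\]
Propositions~\ref{lower} and~\ref{ode} and the bounds $cq\le\sigma^2\le Cq^2$ give
\begin{equation}\label{high}
|f(t)|+|f'(t)|\le Cn^{-1}(q+|t|)^C\big(e^{-cqt^2}+e^{-cn}\big).
\end{equation}
If $q>n$, then $v(t)\ge cn$. By Lemma~\ref{decay} and $cn\le\sigma^2\le Cn$,
\begin{equation}\label{high2}
|f(t)|+|f'(t)|\le Ce^{-cn}.
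\end{equation}

Choose $\kappa=n^{-A}$, with $A\ge1$ so large that the bound in Lemma~\ref{smooth} is $O(n^{-2})$. Let $Z'$ be an independent copy of $Z$, and note that $\dtv(Z',Z'+\kappa Z)\le C\kappa^2$. The difference between the laws of $X/\sigma+\kappa Z$ and $Z'+\kappa Z$ has Fourier transform $F(s)=f_1(s)e^{-\kappa^2s^2/2}$. By the Cauchy--Schwarz inequality and Plancherel's theorem, its total variation is at most $C(\|F\|_{L^2}+\|F'\|_{L^2})$. Furthermore,
\[
\|F\|_{L^2}^2+\|F'\|_{L^2}^2\le C\int\big(|f_1|+|f_1'|\big)^2e^{-\kappa^2s^2/2}\,ds.
\]
By \eqref{low}, the range $|s|\le t_0\sigma$ contributes $O(\epsilon^2)$. In the remaining range we use \eqref{high} or \eqref{high2}. The term with $e^{-cqt^2}$ contributes $O(n^{-2}e^{-cq})$, and the terms with $e^{-cn}$ contribute $O((n/\kappa)^Ce^{-cn})$. Both are $O(\epsilon^2)$. Since $n^{-2}\le C\epsilon$, the triangle inequality gives $\dtv(X/\sigma,Z)\le C\epsilon$.
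\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: optimality]
It suffices to find $g$ with $C_3\ge c\gamma$ for all large $m$. Indeed, \eqref{final} then gives
\[
\phi(s/\sigma)=\exp\Big(-\frac{s^2}2-\frac{iC_3s^3}{6\sigma^3}+O(\epsilon s^4)\Big),
\]
so $-\operatorname{Im}\phi(s/\sigma)\ge c\epsilon s^3$ on a fixed interval $(0,s_0)$. Let $F(x)=\int\chi(s)\sin(sx)\,ds$, where $\chi\in C_0^\infty(0,s_0)$ is non-negative and not identically zero. Then $|\E F(X/\sigma)-\E F(Z)|\ge c\epsilon$. The left side is at most $\|F'\|_{L^1}$ times the Kolmogorov distance.

We let $g$ agree with a real quadratic polynomial $g_0$ on $3\D$. From $z=(a^*+b)/\sqrt m$ we get $\|z^me_{j,r}\|\le(1+\sqrt2)^m$ for $j,r<m$. Since $1+\sqrt2<3$, it follows that $\E\sum_{|z_i|>3}|z_i|^6=O(e^{-cm})$. So replacing $g$ by $g_0$ changes $C_3$ by $O(e^{-cm})$. As $\gamma\ge c/m$, we may compute with $g_0$.

For the full type take $g_0=|z|^2$. The function $\Psi$ is a multiple of the determinant of the monomials $z^j\bar z^r$, which is homogeneous of degree $nq(n+q-2)/2$. Hence $m\sum|z_i|^2$ has the Gamma law with shape parameter $nq(n+q)/2$. For $q\le n$ this gives $C_3=q(n+q)/n^2\ge\gamma$.

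For the pure type take $g_0=(\operatorname{Re}z+\frac12)^2$. We have $\operatorname{Re}z=x_a+x_b$, where $x_a=(a+a^*)/(2\sqrt m)$ and $x_b=(b+b^*)/(2\sqrt m)$. Let $w_1,\dots,w_n$ be independent, with the law of $x_b$ in the state $e_{q-1}$. This law is symmetric. For bounded $F$,
\[
\det\big(PF(\operatorname{Re}z)P\big)=\det\big(P_nF_1(x_a)P_n\big),\qquad F_1(y)=\E F(y+w_1).
\]
The right side equals $\E\prod_iF_1(y_i)$, where $y_1,\dots,y_n$ are the eigenvalues of a suitably scaled GUE matrix $M$, independent of the $w_i$. So $\sum g_0(z_i)$ has the law of $\sum(y_i+\frac12+w_i)^2$.

Put $\Sigma=\tr(M+\frac12)^2$. Given $M$, the mean and variance of the last sum are $\Sigma$ and $4\Sigma\,\E w_1^2$, up to additive constants. Its conditional third cumulant is $12\Sigma\Var(w_1^2)+nC_3(w_1^2)$. Hence
\[
C_3=12\Var(w_1^2)\,\E\Sigma+nC_3(w_1^2)+12\,\E w_1^2\,\Var\Sigma+C_3(\Sigma).
\]
Here $\E\Sigma\ge n/4$, and $C_3(\Sigma)\ge0$ because $\Sigma$ is a sum of squares of independent Gaussian variables. From $4mx_b^2=b^2+(b^*)^2+2b^*b+1$ we compute
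\[
\Var(4mw_1^2)=2(q^2-q+1)\ge q^2,\qquad C_3(4mw_1^2)=8(2q-1)>0.
\]
Therefore $C_3\ge3nq^2/(16m^2)\ge c\gamma$, both for $q\le n$ and for $q>n$.
\end{proof}

\end{document}
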